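\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dep}{depth}

\title{Four barycentric cuts by tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pat\'akov\'a, Tancer and Wagner proved that the point of maximal depth of a convex body in $\R^n$, $n\geq 3$, is the barycenter of at least four hyperplane sections of the body. We give a short, self-contained proof of their theorem. Comparing the body with a cone shows that an explicit tilt decreases the volume cut off by any non-barycentric hyperplane. Iterating this tilt and applying the pigeonhole principle gives the fourth section. We need neither differentiability of the depth function nor any result from critical point theory.
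\end{abstract}

\section{Introduction}

\subparagraph*{Barycentric hyperplanes.}
Consider a convex body $K\subseteq\R^n$ and an interior point $p$ of $K$. We say that a hyperplane $h\ni p$ is \emph{barycentric} if the section $K\cap h$ has its barycenter at $p$. The following problem goes back to Gr\"unbaum~\cite{G61}.

\begin{question}\label{q:G}
Can $p$ always be chosen so that it lies on $n+1$ barycentric hyperplanes?
\end{question}

The barycenter of $K$ is not a suitable choice, as it may lie on just one such hyperplane. This was shown by Myroshnychenko, Tatarko and Yaskin~\cite{MTY} for $n\geq5$, and by Wang, Xiong and Yang~\cite{WXY} for all $n\geq 3$. More can be guaranteed at the deepest point of $K$.

\subparagraph*{Depth and the deepest point.}
For $u\in S^{n-1}$, put $H_u^p:=\{x\in\R^n\colon \langle u,x-p\rangle\geq0\}$ and let $h_u^p$ be the boundary of this half-space. With $\lambda$ denoting volume, the \emph{depth function} and the \emph{depth} of $p$ are
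\[
 \delta^p(u):=\frac{\lambda(K\cap H^p_u)}{\lambda(K)},\qquad
 \dep(p,K):=\min_{u\in S^{n-1}}\delta^p(u).
\]
Hyperplanes have measure zero, so $\delta^p(u)$ is jointly continuous in $(p,u)$ by dominated convergence. We drop the superscript when $p$ is understood. The \emph{point of maximal depth} is the interior point $p_0$ that maximizes $\dep(\cdot,K)$; we will not use its uniqueness.

Let $U\subseteq S^{n-1}$ be the set of global minima of $\delta^{p_0}$. Since $\delta^{p_0}(-u)=1-\delta^{p_0}(u)$, the set of global maxima is $-U$. If $n\geq 2$ and $U$ is finite, then $\delta^{p_0}$ is not constant, and so
\begin{equation}\label{e:disjoint}
 U\cap(-U)=\emptyset .
\end{equation}

\subparagraph*{How many minima?}
By a classical theorem of Dupin, which we recover below, $h_u$ is barycentric for every $u\in U$. Gr\"unbaum~\cite[\S 6.2]{G63} asserted that this always yields $n+1$ hyperplanes, but Pat\'akov\'a, Tancer and Wagner~\cite{PTW} showed that a triangular prism is a counterexample. What remains true is the following consequence of the inverse ray basis theorem~\cite{DG,RR}; see also \cite[Corollary~1.9]{PTW}.

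\begin{proposition}\label{p:three}
If $n\geq2$, then $|U|\geq3$.
\end{proposition}

\subparagraph*{Four barycentric cuts via fixed points.}
Our aim is a simple proof of the main theorem of~\cite{PTW}.

\begin{theorem}[Pat\'akov\'a, Tancer and Wagner]\label{t:four}
For every convex body $K\subseteq\R^n$ with $n\geq3$, at least four distinct barycentric hyperplanes pass through the point $p_0$ of maximal depth.
\end{theorem}

Jiao and Zhu~\cite{JZ} recently showed that four is optimal for every $n\geq3$. Taking Theorem~\ref{t:four} as an input, they also found five barycentric hyperplanes through \emph{some} interior point, which answers Question~\ref{q:G} for $n=4$.

The argument in~\cite{PTW}, the only earlier proof we know of, has two main parts. The first shows that $\delta^p$ is of class $C^1$ and that its critical points are the normals of barycentric hyperplanes. The second is a mountain pass argument for $C^1$ functions, in which a nearly optimal path is improved by a series of local modifications. We replace both parts by properties of one explicit continuous map.

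\begin{proposition}\label{p:tilt}
Let $p$ be an interior point of a convex body $K\subseteq\R^n$, $n\geq2$. There is a continuous map $\tau\colon S^{n-1}\to S^{n-1}$ such that
\begin{enumerate}[(i)]
 \item $\tau(u)=u$ if and only if $h^p_u$ is barycentric;
 \item $\delta^p(\tau(u))<\delta^p(u)$ whenever $\tau(u)\neq u$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:fixed}
Let $n\geq3$, and let $f\colon S^{n-1}\to\R$ and $\tau\colon S^{n-1}\to S^{n-1}$ be continuous, with $f(\tau(u))<f(u)$ whenever $\tau(u)\neq u$. Suppose that $f$ has only finitely many global minima and maxima, and at least two global minima. Then $\tau$ has a fixed point $v$ with $\min f<f(v)<\max f$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Take $\tau$ from Proposition~\ref{p:tilt} with $p=p_0$. Each $u\in U$ is fixed by $\tau$ because of (ii), so $h_u$ is barycentric by (i). If $U$ is infinite, we are done. Otherwise, Proposition~\ref{p:three} and~\eqref{e:disjoint} show that $U$ gives at least three distinct hyperplanes. Proposition~\ref{p:fixed} with $f=\delta^{p_0}$ provides a fixed point $v\notin U\cup(-U)$, and $h_v$ is a fourth barycentric hyperplane.
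\end{proof}

\subparagraph*{Relation to earlier arguments.}
The plan of finding three minima and then a pass between two of them is that of~\cite{PTW}. One could shorten the proof there by quoting a version of the mountain pass theorem~\cite{AR}, but the result would still rest on the $C^1$ computation and on a deformation lemma or a substitute for it. Our proof of Proposition~\ref{p:fixed} is a discrete-time form of the familiar idea of letting a path slide downhill; compare Barutello and Terracini~\cite{BT}, who use the steepest descent flow of a $C^2$ function.

The direction of our tilt is the one in the usual proof of Dupin's theorem, and choosing a fixed step from a quadratic upper bound is standard for gradient descent. Comparison with a cone over a section appears in Gr\"unbaum's proof of his centroid inequality~\cite{G60}. The link between volumes of truncated cones and barycenters is also classical; see~\cite{Iz}. Our contribution is the observation that the cone comparison gives one step size valid for all hyperplanes through $p$, with no smoothness assumption on $K$, so that the whole deformation is a single formula.

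\subparagraph*{Organization.}
Sections~\ref{s:three}, \ref{s:tilt} and~\ref{s:fixed} prove Propositions~\ref{p:three}, \ref{p:tilt} and~\ref{p:fixed}, respectively. They are independent of each other and use none of the cited results.

\section{Three minima of the depth function}\label{s:three}

For completeness, we include the standard argument of shifting the point~\cite{DG,RR,PTW}.

\begin{proof}[Proof of Proposition~\ref{p:three}]
Let $d:=\dep(p_0,K)$ and suppose that $U=\{u_1,u_2\}$, possibly with $u_1=u_2$. By~\eqref{e:disjoint}, the vector $w:=u_1+u_2$ satisfies $\langle u_i,w\rangle=1+\langle u_1,u_2\rangle>0$. Consider $p:=p_0-tw$ for small $t>0$.

If $\langle u,w\rangle>0$, then $H^p_u$ contains both $H^{p_0}_u$ and a neighborhood of $p_0$, so $\delta^p(u)>\delta^{p_0}(u)\geq d$. The remaining vectors $u$ form a closed hemisphere disjoint from $U$. On it $\delta^{p_0}>d$, and by compactness also $\delta^p>d$ once $t$ is small enough. Thus $\dep(p,K)>d$, contrary to the choice of $p_0$.
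\end{proof}

\section{Tilting a cut}\label{s:tilt}

\begin{proof}[Proof of Proposition~\ref{p:tilt}]
After translating and scaling, we have $p=0$ and $B\subseteq K\subseteq RB$ for some $R$, where $B$ is the closed unit ball. By Taylor's theorem, there is $c=c(n)\geq1$ such that
\begin{equation}\label{e:taylor}
 \frac{(1+s)^{-n}-1}{n}\leq -s+cs^2\qquad\text{for } |s|\leq\tfrac12 .
\end{equation}
Let $b(u)$ be the barycenter of $K\cap h_u$, and define
\[
 \tau(u):=\frac{u-\varepsilon b(u)}{\|u-\varepsilon b(u)\|},
 \qquad\text{where}\quad \varepsilon:=\frac1{2cR^2}.
\]
As $b(u)\perp u$, the denominator is nonzero, and $\tau(u)=u$ exactly when $b(u)=0$. This is (i).

\smallskip
\emph{Continuity.} Let $u_i\to u$. Choose rotations $Q_i\to I$ with $Q_iu_i=u$, and put $\eta_i:=R\|Q_i-I\|$, using the operator norm. Then $Q_i^{\pm1}K\subseteq K+\eta_iB\subseteq(1+\eta_i)K$, and hence
\[
 (1+\eta_i)^{-1}(K\cap h_u)\subseteq Q_i(K\cap h_{u_i})\subseteq(1+\eta_i)(K\cap h_u).
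\]
It follows that $Q_ib(u_i)\to b(u)$. So $b$, and with it $\tau$, is continuous.

\smallskip
\emph{Comparison with a cone.} Fix $u$, and write $D:=K\cap h_u$, $b:=b(u)$ and $v:=\tau(u)$. Let
\[
 C:=\{(1-t)u+tx\colon x\in D,\ t\geq0\}
\]
be the infinite cone over $D$ with apex $u\in K$; see Figure~\ref{f:cone}. Convexity gives $C\cap H_u\subseteq K$. It also gives $K\setminus H_u\subseteq C$, because the segment from $u$ to any point of $K\setminus H_u$ crosses $D$. Thus the difference of characteristic functions $\chi_K-\chi_C$ is nonnegative on $H_u$ and nonpositive elsewhere. Its integral over $H_v$ is therefore at most its integral over $H_u$, that is,
\begin{equation}\label{e:cone}
 \lambda(K\cap H_v)-\lambda(K\cap H_u)\leq\lambda(C\cap H_v)-\lambda(C\cap H_u).
\end{equation}

To compute the right-hand side, put $s(x):=\varepsilon\langle b,x\rangle$ for $x\in D$, and note that $|s(x)|\leq\varepsilon R\|b\|\leq\frac12$. We have
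\[
 \langle u-\varepsilon b,\,(1-t)u+tx\rangle=1-t(1+s(x)).
\]
So in the coordinates $(x,t)$, the set $C\cap H_v$ is given by $t\leq(1+s(x))^{-1}$, while $C\cap H_u$ is given by $t\leq1$. The volume element is $t^{n-1}\,dt\,dx$. By~\eqref{e:cone} and~\eqref{e:taylor},
\[
 \lambda(K\cap H_v)-\lambda(K\cap H_u)
 \leq\int_D\frac{(1+s(x))^{-n}-1}{n}\,dx
 \leq\int_D\bigl(-s(x)+c\,s(x)^2\bigr)\,dx .
\]
Since $b$ is the barycenter of $D$, the mean of $s$ over $D$ is $\varepsilon\|b\|^2$. On the other hand, $c\,s(x)^2\leq c\,\varepsilon^2R^2\|b\|^2=\frac{\varepsilon}{2}\|b\|^2$. The last integral is thus negative whenever $b\neq0$, which proves (ii).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
 \fill[gray!20] (0,1)--(-3.36,-1.4)--(6.24,-1.4)--cycle;
 \draw (-3.36,-1.4)--(0,1)--(6.24,-1.4);
 \draw[thick] (0.6,0) ellipse (2 and 1.3);
 \draw (-3.2,0)--(5,0) node[right] {$h_u$};
 \draw[dashed] (-3.2,-0.48)--(5,0.75) node[right] {$h_v$};
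 \draw[ultra thick] (-1.4,0)--(2.6,0);
 \fill (0,1) circle (2pt) node[below] {$u$};
 \fill (0,0) circle (2pt) node[below] {$0$};
 \fill (0.6,0) circle (2pt) node[below] {$b$};
 \node[below] at (1.7,0) {$D$};
 \node at (2.2,1.15) {$K$};
 \node at (3.6,-0.95) {$C$};
\end{tikzpicture}
\caption{Above $h_u$ the cone lies in the body, and below $h_u$ the body lies in the cone. When the cut is tilted, the upper part of $K$ loses at least as much volume as that of $C$, and gains at most as much.}
\label{f:cone}
\end{figure}

\section{One more fixed point}\label{s:fixed}

\begin{proof}[Proof of Proposition~\ref{p:fixed}]
Let $u_1\neq u_2$ be global minima of $f$. Both are fixed by $\tau$. Join them by a path $\gamma$ that avoids the global maxima. This is possible because, for $n\geq3$, the complement of a finite set in $S^{n-1}$ is path-connected. Let $E$ be the boundary of a small closed spherical cap centered at $u_1$ that contains no other global minimum. Then
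\[
 \alpha:=\min_E f>\min f\qquad\text{and}\qquad\beta:=\max_\gamma f<\max f .
\]
For every $k\geq1$, the path $\tau^k\circ\gamma$ still joins $u_1$ to $u_2$, so it meets $E$. Hence some point $x$ of $\gamma$, depending on $k$, satisfies
\[
 \beta\geq f(x)\geq f(\tau(x))\geq\dots\geq f(\tau^k(x))\geq\alpha .
\]
The points $x,\tau(x),\dots,\tau^k(x)$ all lie in the compact set $A:=f^{-1}([\alpha,\beta])$, and in one of the $k$ steps $f$ drops by at most $(\beta-\alpha)/k$. As $k$ is arbitrary, the nonnegative continuous function $f-f\circ\tau$ has infimum $0$ on $A$. It therefore vanishes at some $v\in A$, and then $\tau(v)=v$.
\end{proof}

\end{document}
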